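# Farkas' theta-null conjecture from Matsusaka's criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grushevsky and Salvati Manni proved that a principally polarized abelian fourfold with a vanishing theta-null lies in the closure of the Jacobian locus exactly when the Hessian of the theta function at that point is degenerate. The known proofs rest on Igusa's theorem on the Schottky form or on Beauville's classification of singular theta divisors in dimension four. We give a short direct proof that uses only textbook facts about abelian varieties. The count $16-11=5$ yields a theta identity, and the identity yields a curve of minimal class.

## 1. Introduction

Let $\mathcal H_g$ be the Siegel upper half-space, and let $A_\tau$ be the principally polarized abelian variety (ppav) with period matrix $\tau$. Let $\overline{\mathcal J}_4\subset\mathcal A_4$ be the closure of the Jacobian locus. It consists of the Jacobians of smooth curves and the products of such Jacobians [H].

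**Theorem.** *Let $\tau\in\mathcal H_4$, and let $\theta$ be a theta function with even characteristic such that $\theta(\tau,0)=0$. Let $H$ be its Hessian matrix in $z$ at $z=0$. Then*
$$\det H=0\iff A_\tau\in\overline{\mathcal J}_4 .$$
*If these conditions hold and $A_\tau$ is indecomposable, then $A_\tau$ is the Jacobian of a smooth curve and $H$ has rank exactly $3$.*

In the notation of [GM1], this is the equality $\theta_{\rm null}^3=\overline{\mathcal J}_4\cap\theta_{\rm null}$, together with its corollary that $\theta^2_{\rm null}$ consists of products.

### Previous proofs

The theorem was conjectured by H. Farkas [F]. Two kinds of proof are known.

* Grushevsky and Salvati Manni [GM1] compare the degrees of two eight-dimensional varieties in $\mathbb P^{135}$. They use Igusa's theorem [Ig] that the Schottky form cuts out $\overline{\mathcal J}_4$, the embedding by theta constants, an auxiliary modular form and a local multiplicity computation.
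* Smith and Varley [SV] deform an isolated double point of rank three into two singular points $\pm x$. Grushevsky and Salvati Manni [GM2] show in every dimension that a degenerate theta-null is a limit of such pairs; see also [CG, §10]. To conclude that one has a Jacobian, this route needs Beauville's classification of four-dimensional ppavs with singular theta divisor. That classification is proved with Prym varieties of singular curves [Be].

Both routes thus start from a deep prior description of $\overline{\mathcal J}_4$.

### What is new

The proof below needs neither description. It uses no modular forms, Prym varieties, compactifications or deformations of singularities, and it makes no assumption on $\operatorname{Sing}\Theta$. It finds the curve inside the abelian variety. The new ingredients are the identity of Proposition 1 and the argument of Proposition 2, which extracts a curve of minimal class from it.

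The space $\Gamma_{00}$ in §2, and the description of its base points by linear relations, are due to van Geemen and van der Geer [GG]. They conjectured that a two-dimensional base locus characterizes Jacobians. Izadi [Iz] proved this in dimension four, and Grushevsky and Shatsila [GS] recently proved it in general. The proof of Proposition 1 exhibits a surface in the base locus, so either result could replace §3. We use neither. As in [GS], we split preimages under the Gauss map and add up points of cycles, but here the explicit identity leads straight to Matsusaka's criterion.

### Notation and tools

Let $(A,\Theta)$ be a four-dimensional ppav, with $\Theta$ the divisor of Riemann's theta function $\theta$. Subscripts on $\theta$ denote partial derivatives. For a cycle $Y$ on $A$, write $Y_x$ for its translate by $x$, write $Y^-$ for its image under $-1$, and put $Y^+=Y$.

The *degree* of a $1$-cycle is its intersection number with $\Theta$. The *minimal class* $\mu=[\Theta]^3/6$ is an indivisible integral class of degree $4$. The sum in $A$ of the points of a $0$-cycle is denoted $\operatorname{sum}(\cdot)$. It is invariant under rational equivalence.

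We use four classical facts.

**(A) Addition formula.** There is a basis $f_1,\dots,f_{16}$ of $H^0(A,2\Theta)$, consisting of even functions, such that
$$\theta(z+w)\theta(z-w)=\sum_\nu f_\nu(z)f_\nu(w).$$

**(B) Gauss map** [BL, §§4.3–4.4]. If $(A,\Theta)$ is indecomposable, then $\Theta$ is irreducible, and the sections $\theta_1,\dots,\theta_4$ of $\mathcal O_\Theta(\Theta)$ define a dominant map $\Theta\dashrightarrow\mathbb P^3$.

**(C) Sum formula** [M], [BL, §§5.4, 11.6]. If $Y$ is a $1$-cycle of class $m\mu$, then
$$\operatorname{sum}(Y\cdot\Theta_x)=\operatorname{sum}(Y\cdot\Theta)+mx .$$

**(D) Matsusaka's criterion** [M], [BL, §11.8]. If $A$ contains an irreducible curve of class $\mu$, then $(A,\Theta)$ is a Jacobian.

The symplectic group acts transitively on even characteristics. Under this action a theta function changes by a linear substitution and a nowhere vanishing factor. So in proving that $\det H=0$ implies $A_\tau\in\overline{\mathcal J}_4$, we may take the characteristic to be zero.

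## 2. An identity

Assume that $(A,\Theta)$ is indecomposable and that $\theta(0)=\det H=0$. Since $\theta$ is even, there are linear coordinates in which
$$\theta(z)=\tfrac12(z_1^2+\dots+z_\rho^2)+O(|z|^4),\qquad \rho=\operatorname{rk}H\le3 .$$
By (B), the subscheme
$$S=\{\theta=\theta_4=0\}\subset A$$
is a surface. It is symmetric, and its cycle is rationally equivalent to $\Theta^2$. Put $\nabla\theta=(\theta_1,\theta_2,\theta_3)$, and write $\xi\cdot\eta=\sum\xi_i\eta_i$ for $\xi,\eta\in\mathbb C^3$.

**Proposition 1.** *We have $\rho=3$. If $a\in S$ and $\xi=\nabla\theta(a)$, then on $S$*
$$\theta(z+a)\,\theta(z-a)=(\xi\cdot\xi)(\eta\cdot\eta)-(\xi\cdot\eta)^2,\qquad\text{where }\eta=\nabla\theta(z).\tag{1}$$

*Proof.* Give $H^0(A,2\Theta)$ the symmetric bilinear form for which the $f_\nu$ are orthonormal. By (A), the section $k_w(z)=\theta(z+w)\theta(z-w)$ satisfies $\langle f,k_w\rangle=f(w)$ for every $f$. Let $T$ be the span of
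$$k_0=\theta^2\qquad\text{and}\qquad h_{ij}=\tfrac12\,\partial_{w_i}\partial_{w_j}k_w\big|_{w=0}=\theta\theta_{ij}-\theta_i\theta_j\quad(i\le j).$$
These eleven sections are linearly independent, because by (B) the $\theta_i$ satisfy no quadratic relation on $\Theta$. All sections are even, so $T^\perp$ is the space $\Gamma_{00}$ of sections vanishing to order at least $4$ at the origin. Its dimension is $16-11=5$.

The section $\theta^2$ vanishes to order at least $4$. So does $h_{ij}$ when $j>\rho$, since then $\theta_j=O(|z|^3)$. Hence
$$\theta^2,\ h_{14},\ h_{24},\ h_{34},\ h_{44}\quad\text{is a basis of }\Gamma_{00}.$$
It follows that $h_{33}\notin\Gamma_{00}$, so $\rho=3$.

These five sections vanish on $S$. For $a\in S$ we therefore have $k_a\in\Gamma_{00}^\perp=T$, that is,
$$k_a=f+\sum_{i,j=1}^3b_{ij}h_{ij}\tag{2}$$
with $f\in\Gamma_{00}$ and $B=(b_{ij})$ a symmetric $3\times3$ matrix.

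Now compare quadratic terms at $z=0$. Writing $k_a(z)=\theta(a+z)\theta(a-z)$ and $u=(z_1,z_2,z_3)$, we get
$$-(\xi\cdot u)^2=\tfrac12(\operatorname{tr}B)(u\cdot u)-u\cdot Bu .$$
Thus $B=\xi\xi^t+\frac12(\operatorname{tr}B)I$. Taking traces gives $\frac12\operatorname{tr}B=-\xi\cdot\xi$, so $B=\xi\xi^t-(\xi\cdot\xi)I$. On $S$, equation (2) reads $k_a=-\eta\cdot B\eta$, which is (1). $\square$

## 3. A curve of minimal class

**Proposition 2.** *If $\theta(0)=\det H=0$ and $A$ has Picard number one, then $(A,\Theta)$ is a Jacobian.*

*Proof.* The variety $A$ is simple, so §2 applies. By the hard Lefschetz and Lefschetz $(1,1)$ theorems, every curve class is a rational multiple of $\mu$, hence an integer multiple. Suppose that $(A,\Theta)$ is not a Jacobian. Then by (D),
$$\text{every curve in }A\text{ has degree at least }8.\tag{3}$$

For a $1$-cycle $Y$ of class $m\mu$, put $\sigma(Y)=2\operatorname{sum}(Y\cdot\Theta)\in A$. The map $\sigma$ is additive, and
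$$\sigma(Y^-)=-\sigma(Y),\qquad \sigma(Y_x)=\sigma(Y)+6mx,\qquad \sigma(S\cdot\Theta_a)=12a.\tag{4}$$
The first formula holds because $\Theta$ is symmetric. The second follows from (C), since $Y_x\cdot\Theta$ is the translate by $x$ of the cycle $Y\cdot\Theta_{-x}$ of degree $4m$. The third is (C) for the cycle $\Theta^3$, since $\operatorname{sum}(\Theta^4)$ equals its own negative.

Let $N\subset\mathbb P^2$ be the conic $p\cdot p=0$. For $p\in N$, define
$$G(p)=\{\theta=\theta_4=p\cdot\nabla\theta=0\}\subset S .$$
This subscheme is symmetric and contains $\operatorname{Sing}\Theta$.

**Step 1. Each $G(p)$ is a curve, and hence has degree $\Theta^4=24$.**

Suppose that $G(p)$ contains an irreducible surface $W$. The dot product is degenerate on the plane $p^\perp\subset\mathbb C^3$, so the Gram determinant in (1) vanishes for all $a,z\in W$. Hence, for $W'=W$ or $W'=W^-$, the image $V$ of the addition map $W\times W'\to A$ lies in $\Theta$.

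A standard argument shows that this contradicts simplicity. Let $y$ be a smooth point of $V$. The fibre over $y$ has positive dimension, so there is an irreducible curve $C\subset W$ with $y-C\subset W'$. For every $c\in C$, the curve $C_{y-c}$ lies in $V$ and passes through $y$. So all tangent lines of $C$ lie in the proper subspace $T_yV\subset\mathbb C^4$, and $C-C$ generates a proper abelian subvariety of $A$.

**Step 2. The identity (1) factors.**

By Step 1, $S^\circ=S\setminus\operatorname{Sing}\Theta$ is dense in $S$. For $a\in S^\circ$ we have $\xi=\nabla\theta(a)\ne0$. The line $\xi^\perp\subset\mathbb P^2$ meets $N$ in two points $p,q$, possibly equal. Call $\{p,q\}$ the *pair* of $a$. Its members are exactly the points of $N$ whose curves $G(\cdot)$ pass through $a$.

As a quadratic form in $\eta$, the right side of (1) is the classical equation of the two tangents from $\xi$ to $N$. So it is a nonzero multiple of $(p\cdot\eta)(q\cdot\eta)$. By Step 1 it vanishes identically on no component of $S$. Taking divisors in (1), we find that $X(a)=S\cdot\Theta_a$ is an effective $1$-cycle and
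$$X(a)+X(a)^-=G(p)+G(q).\tag{5}$$
The right side has only finitely many effective subcycles, and $\sigma(X(a))=12a$. Therefore
$$\text{only finitely many points of }S^\circ\text{ have a given pair.}\tag{6}$$

Let $U$ be the set of $p\in N$ for which $G(p)$ meets $S^\circ$. The curves $G(p)$ with $p\in U$ cover $S^\circ$.

**Step 3. For $p\in U$ we have $G(p)=D(p)+D(p)^-$, where $D(p)$ is a reduced irreducible curve of class $3\mu$.**

Write the cycle $G(p)$ as $F+M$, where $F$ is the part supported in $\operatorname{Sing}\Theta$. Then $M$ is symmetric and nonzero. By (6), some point $a\in M\cap S^\circ$ has pair $\{p,q\}$ with $q\neq p$. Again by (6), no component of $M$ lies in $G(q)$. So (5) gives $M=D+D^-$, where $D$ is the part of $X(a)$ supported on $M$.

By (3), $\deg M\ge16$, so $\deg F\le8$. Each component of $F$ has multiplicity at least $2$ in the complete intersection $G(p)$, because the equation $\theta$ vanishes to order at least $2$ along it. Thus (3) forces $F=0$. Hence $\deg D=12$, and (3) shows that $D$ is reduced and irreducible. We take $D(p)=D$.

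**Step 4. There are only finitely many curves $D(p)$.**

Put $s_p=\sigma(D(p))$. If $a\in S^\circ$ has pair $\{p,q\}$, then (5) and Step 3 give $X(a)=D(p)^\pm+D(q)^\pm$. Here and below the signs are independent. By (4),
$$12a=\pm s_p\pm s_q.\tag{7}$$
The morphism $D(p)\cap S^\circ\to N$, $a\mapsto q$, has finite fibres by (6). So it omits only finitely many values.

Fix $r\in U$, and let $p\in U$ be arbitrary. For all but finitely many $q\in N$, there are points $a\in D(p)$ and $b\in D(r)$ with pairs $\{p,q\}$ and $\{r,q\}$. Eliminating $s_q$ from their equations (7), we see that $x=a-b$ or $x=a+b$ satisfies
$$12x=\pm s_p\pm s_r.\tag{8}$$
Equation (8) has finitely many solutions, and different $q$ give different $a$. So for some solution $x$, the curve $D(p)$ has infinitely many points in common with one of the curves $(D(r)^\pm)_x$. Since the curves are irreducible,
$$D(p)=(D(r)^\pm)_x .$$
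Now (4) with $m=3$ gives
$$s_p=\pm s_r+18x.$$
Substituting this in (8), we find that $6x$ or $30x$ lies in $\{0,\,2s_r,\,-2s_r\}$. Thus $x$ lies in a finite set independent of $p$, which proves Step 4.

By Steps 3 and 4, finitely many curves cover the surface $S^\circ$. This contradiction proves the proposition. $\square$

## 4. Proof of the theorem

**A degenerate Hessian implies $A_\tau\in\overline{\mathcal J}_4$.** The set
$$Z=\{\tau\in\mathcal H_4:\ \theta(\tau,0)=\det H(\tau)=0\}$$
is cut out by two holomorphic equations, so it has dimension at least $8$ at each of its points.

We recall why the $\tau$ with Picard number greater than one form a countable union of closed submanifolds of dimension at most $7$. View $\mathcal H_4$ as the space of positive complex structures on the symplectic space $\mathbb R^8$. The Picard number exceeds one exactly when some nonscalar endomorphism $\varphi$ of $\mathbb Z^8$, self-adjoint for the symplectic form, is complex linear [BL, §5.2].

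Such a $\varphi$ is self-adjoint for a positive definite Hermitian form. So $\mathbb R^8$ is the symplectic direct sum of its eigenspaces, of dimensions $2g_1,\dots,2g_k$ with $k\ge2$. The positive complex structures commuting with $\varphi$ form a copy of $\mathcal H_{g_1}\times\dots\times\mathcal H_{g_k}$, whose dimension is at most $6+1=7$.

By Baire's theorem, the points with Picard number one are dense in $Z$. They are Jacobians by Proposition 2. Hence all of $Z$ maps into the closed set $\overline{\mathcal J}_4$. If $\tau\in Z$ and $A_\tau$ is indecomposable, then $A_\tau$ is the Jacobian of a smooth curve, and $\operatorname{rk}H=3$ by Proposition 1.

**The converse.** This direction is classical. Suppose first that $A_\tau$ is the Jacobian of a smooth curve. The vanishing theta-null corresponds to a theta characteristic $L$ with $h^0(L)$ even and positive, so $h^0(L)=2$ by Clifford's theorem. Let $t_1,t_2$ be a basis of $H^0(L)$, and view the differentials $\omega_{ij}=t_it_j$ as linear forms on $T_0A_\tau$. By the Riemann–Kempf theorem [ACGH, Ch. VI], the tangent cone to the theta divisor at $L$ is $\omega_{11}\omega_{22}-\omega_{12}^2=0$. Hence $\operatorname{rk}H\le3$.

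Suppose next that $A_\tau$ is a product. Then, up to a nowhere vanishing factor, $\theta(z',z'')=\theta'(z')\theta''(z'')$, where the two factors have the same parity. If both are odd, the quadratic term of $\theta$ is a product of two linear forms. If both are even, one of them, say $\theta'$, vanishes at $0$, and the quadratic term does not involve $z''$. In both cases $\det H=0$. $\square$

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[Be] A. Beauville, Prym varieties and the Schottky problem, *Invent. Math.* 41 (1977), 149–196.

[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[CG] C. Ciliberto, G. van der Geer, Andreotti–Mayer loci and the Schottky problem, arXiv:math/0701353.

[F] H. Farkas, Vanishing thetanulls and Jacobians, in *The Geometry of Riemann Surfaces and Abelian Varieties*, Contemp. Math. 397, AMS, 2006.

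[GG] B. van Geemen, G. van der Geer, Kummer varieties and the moduli spaces of abelian varieties, *Amer. J. Math.* 108 (1986), 615–641.

[GM1] S. Grushevsky, R. Salvati Manni, Jacobians with a vanishing theta-null in genus 4, *Israel J. Math.* 164 (2008); arXiv:math/0605160.

[GM2] S. Grushevsky, R. Salvati Manni, Singularities of the theta divisor at points of order two, *Int. Math. Res. Not.* (2007); arXiv:math/0701423.

[GS] S. Grushevsky, A. Shatsila, The $\Gamma_{00}$ conjecture and hyperelliptic Jacobians, arXiv:2612.06158.

[H] W. Hoyt, On products and algebraic families of Jacobian varieties, *Ann. of Math.* 77 (1963), 415–423.

[Ig] J.-I. Igusa, On the irreducibility of Schottky's divisor, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 28 (1981), 531–545.

[Iz] E. Izadi, The geometric structure of $\mathcal A_4$, the structure of the Prym map, double solids and $\Gamma_{00}$-divisors, *J. Reine Angew. Math.* 462 (1995), 93–158.

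[M] T. Matsusaka, On a characterization of a Jacobian variety, *Mem. Coll. Sci. Univ. Kyoto Ser. A Math.* 32 (1959), 1–19.

[SV] R. Smith, R. Varley, Deformations of isolated even double points of corank one, *Proc. Amer. Math. Soc.* 140 (2012), 4085–4096.
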